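\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16cm,textheight=22cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of symmetry for the Logarithmic Laplacian]{A moment criterion for the Logarithmic Laplacian, with short proofs of symmetry results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Gidas--Ni--Nirenberg type theorem of Pollastro and Soave for the Logarithmic Laplacian. After a splitting of the kernel, the method of moving planes reduces to the intermediate value theorem for one explicit function. The same function yields their rigidity theorem for the parallel surface problem, with no regularity assumption on the surface.
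\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proofs of the two symmetry theorems obtained by Pollastro and Soave \cite{PS} for the problem
\begin{equation}\label{pb}
\begin{cases}
L_\Delta u=f(u),\quad u>0 &\text{in }\Omega,\\
u=0 &\text{in }\R^N\setminus\Omega.
\end{cases}
\end{equation}
Here $N\ge1$ and $L_\Delta$ is the Logarithmic Laplacian of Chen and Weth \cite{CW}, that is, the derivative of $(-\Delta)^s$ at $s=0$. It acts on smooth compactly supported functions by
\[
L_\Delta u(x)=c_N\int_{B_1(x)}\frac{u(x)-u(y)}{|x-y|^N}\,dy-c_N\int_{\R^N\setminus B_1(x)}\frac{u(y)}{|x-y|^N}\,dy+\rho_Nu(x),
\]
with constants $c_N>0$ and $\rho_N\in\R$ whose values play no role below.

The main result is the logarithmic counterpart of the theorem of Gidas, Ni and Nirenberg \cite{GNN}. Weak solutions and the space $\HH(\Omega)$ are those of \cite{PS}, and are recalled in Section~\ref{sec:pre}. The sets $\Omega$ and $G$ below are always nonempty.

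\begin{theorem}\label{thm:gnn}
Let $\Omega\subset\R^N$ be open, bounded, convex in the direction $e_1$ and symmetric about $\{x_1=0\}$, and let $f:\R\to\R$ be locally Lipschitz. Then every bounded weak solution $u\in C(\Omega)\cap\HH(\Omega)$ of \eqref{pb} is even in $x_1$, and strictly decreasing in $x_1$ in $\Omega\cap\{x_1>0\}$.
\end{theorem}

This contains \cite[Theorem 1.1]{PS}, where $\partial\Omega$ is Lipschitz and $u\in C(\overline\Omega)$. In a ball it applies in every direction.

\begin{corollary}
If $\Omega$ is a ball and $f,u$ are as above, then $u$ is radial and strictly radially decreasing.
\end{corollary}

The second result is about the parallel surface problem, which was studied for local equations in \cite{CMS,Sh} and for the fractional Laplacian in \cite{CDPPV,DPTV}. For a related exterior problem on rough sets, see \cite{Ak}.

\begin{theorem}\label{thm:par}
Let $G\subset\R^N$ be open and bounded, let $\Omega=G+B_R$ with $R>0$, and let $f:\R\to\R$ be locally Lipschitz. Suppose that a bounded weak solution $u\in C(\Omega)\cap\HH(\Omega)$ of \eqref{pb} is constant on $\partial G$. Then $G$ and $\Omega$ are balls with the same center, and $u$ is a strictly decreasing function of the distance from it.
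\end{theorem}

This contains \cite[Theorem 1.3]{PS}, and removes the assumption made there that $\partial G$ is of class $C^1$.

The proof of Theorem~\ref{thm:gnn} in \cite{PS} follows the scheme of Berestycki and Nirenberg \cite{BN}. The plane is started by a maximum principle in sets of small measure. It is then advanced by combining that principle with a strong maximum principle on a large compact set. In \cite{PS} the first tool comes from the spectral theory of $L_\Delta$ and the Faber--Krahn inequality. The second comes from a Hopf lemma built on the torsion function of a ball and the estimates of \cite{HLS}.

The closest earlier work is that of Jarohs and Weth \cite{JW}, who run the same scheme for general kernels that are integrable at infinity. In fact Theorem~\ref{thm:gnn}, including the absence of boundary regularity, can be deduced from \cite[Theorem 1.1]{JW}, since changing the kernel beyond the diameter of $\Omega$ only adds a linear term to $f$. So what is new in Theorem~\ref{thm:gnn} is the proof. For solutions regular enough to satisfy the equation pointwise there is also the direct method of \cite{CLL}, based on a narrow region principle; see \cite{ZKR,ZN} for $L_\Delta$.

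Our proof uses no eigenvalues, no maximum principle in small or narrow sets, and no exhaustion by compact sets. We write
\[
L_\Delta u=Au+mu-J*u,
\]
where $A$ has a nonnegative kernel of short range, $J$ is of class $C^1$, and the constant $m$ exceeds the Lipschitz constant of $f$. The difference $w_\lambda(x)=u(2\lambda-x_1,x')-u(x)$ then satisfies, in the cap $\Omega\cap\{x_1>\lambda\}$,
\[
Aw_\lambda+b(x)w_\lambda\ge\Phi(\lambda)\,(x_1-\lambda),\qquad b>0.
\]
The number $\Phi(\lambda)$ is a combination of the first moments of $w_\lambda^+$ and $w_\lambda^-$. It is continuous in $\lambda$ and positive for large $\lambda$. As $b>0$, the weak maximum principle holds in the whole cap, and shows that $\Phi$ can vanish only at a plane of symmetry. The intermediate value theorem does the rest. Strict positivity of $w_\lambda$ is not needed to move the plane, and is read off from the same inequality.

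For Theorem~\ref{thm:par} we add one quadratic barrier. It replaces the distinction between internal tangency and orthogonality that goes back to Serrin \cite{Se}, and it requires no differentiability of $\partial G$ or of $u$.

Several ingredients are known. Lemma~\ref{lem:wmp} is the easiest case of the antisymmetric maximum principles of \cite{FJ,JW,PS}, and we use their test function. Adding $mu$ to make a nonlinearity monotone is classical. Folding a convolution onto a half-space is the basis of the integral moving plane method \cite{CLO}. A kernel is also modified before moving planes in \cite{WCW}, there at large distances and in order to make it monotone. The linear weight appears in the Hopf and Harnack estimates of \cite{DPTV,DTV,PS,SV}. The idea that enough positive mass rules out a small negative part is used for nonlocal obstacle problems in \cite{CRS}. The quadratic barrier is modeled on the reflection proof of gradient estimates \cite[Section 3.4]{GT}, and midpoints of chords locate the critical plane of a convex body in \cite{BMS}. Our contribution is the reduction of the whole procedure to the sign of $\Phi$. No result from these papers is used in the proofs.

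Section~\ref{sec:pre} gives the definitions and the splitting, and Section~\ref{sec:mp} the properties of $\Phi$. Theorems~\ref{thm:gnn} and~\ref{thm:par} are proved in Sections~\ref{sec:gnn} and~\ref{sec:par}. Subsection~\ref{sec:local} is needed only for Theorem~\ref{thm:par}.

\section{Setting, notation and splitting of the kernel}\label{sec:pre}

We write $x=(x_1,x')$ and $v^\pm=\max\{\pm v,0\}$. Let $k(h)=c_N|h|^{-N}\chi_{B_1}(h)$ and $j(h)=c_N|h|^{-N}\chi_{\R^N\setminus B_1}(h)$, and put
\begin{align*}
\E(v,\varphi)&=\frac12\iint (v(x)-v(y))(\varphi(x)-\varphi(y))\,k(x-y)\,dx\,dy,\\
\E_L(v,\varphi)&=\E(v,\varphi)-\int (j*v)\,\varphi+\rho_N\int v\varphi .
\end{align*}
The space $\HH(\R^N)$ consists of the $v\in L^2(\R^N)$ with $\E(v,v)<\infty$, and $\HH(\Omega)$ of those that vanish a.e.\ outside $\Omega$. Since $j$ is bounded, $\E_L$ is defined on functions of $\HH(\R^N)$ with bounded support. A \emph{weak solution} of \eqref{pb} is a function $u\in\HH(\Omega)$, positive in $\Omega$, such that $\E_L(u,\varphi)=\int_\Omega f(u)\varphi$ for all $\varphi\in\HH(\Omega)$.

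From now on $\Omega$ is a bounded open set and $u$ is a bounded weak solution, continuous in $\Omega$ and set equal to zero at every other point. We denote by $\ell$ the Lipschitz constant of $f$ on $[0,\sup u]$.

\medskip\noindent\textbf{The splitting.}
For $\eps\in(0,1)$, let $F$ be obtained from the convex function $K(t)=c_Nt^{-N/2}$ by replacing it on $[0,\eps^2]$ with its tangent line at $t=\eps^2$. Then $F\in C^1([0,\infty))$, $F>0$ and $F'<0$. By convexity, $K-F$ is nonnegative and nonincreasing. Set
\[
J(h)=F(|h|^2),\qquad a(h)=c_N|h|^{-N}-J(h).
\]
Thus $a$ is radial, nonincreasing in $|h|$ and zero outside $B_\eps$, and $0\le a\le k$. Let $\A$ be defined like $\E$, with $a$ in place of $k$. Since $k=a+J\chi_{B_1}$ and $j=J\chi_{\R^N\setminus B_1}$, expanding the part of $\E$ with kernel $J\chi_{B_1}$ gives
\begin{equation}\label{split}
\E_L(v,\varphi)=\A(v,\varphi)+m\int v\varphi-\int(J*v)\,\varphi,\qquad m:=\rho_N+\int_{B_1}J.
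\end{equation}
As $|h|^{-N}$ is not integrable at the origin, $m\to+\infty$ when $\eps\to0$. \emph{We fix $\eps$ so small that $m>\ell$.} We then fix $\alpha,\beta>0$ such that
\begin{equation}\label{ab}
\alpha\le-4F'\le\beta\qquad\text{on }[0,(\diam\Omega)^2].
\end{equation}

\medskip\noindent\textbf{Test functions.}
Let $X$ be the space of bounded functions in $\HH(\R^N)$ with bounded support. It is closed under products and negative parts, because these operations are Lipschitz on bounded sets of values. If $v$ is a smooth function on $\R^N$ times the characteristic function of a bounded convex set, then $\|v(\cdot+h)-v\|_{L^1}\le C|h|$, and so $\iint|v(x)-v(y)|\,k(x-y)\,dx\,dy<\infty$. Hence $v\in X$, and Fubini's theorem gives, for such $v$ and all $\varphi\in X$,
\begin{equation}\label{fub}
\A(v,\varphi)=\int\varphi\,Av,\qquad\text{where}\quad Av(x):=\int\big(v(x)-v(x+h)\big)\,a(h)\,dh.
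\end{equation}
For a general $v\in X$, the statement ``$Av+bv\ge g$ in $D$'' means that $\A(v,\varphi)+\int_D bv\varphi\ge\int_D g\varphi$ for every nonnegative $\varphi\in X$ that vanishes a.e.\ outside $D$.

\section{An antisymmetric weak maximum principle and the moment criterion}\label{sec:mp}

For $\lambda\in\R$ let
\begin{gather*}
T_\lambda=\{x_1=\lambda\},\qquad H_\lambda=\{x_1>\lambda\},\qquad \Sigma_\lambda=\Omega\cap H_\lambda,\\
x^\lambda=(2\lambda-x_1,x'),\qquad w_\lambda(x)=u(x^\lambda)-u(x).
\end{gather*}
When $\lambda$ is fixed we write $H$, $\bar x$, $w$ for $H_\lambda$, $x^\lambda$, $w_\lambda$. A function $z$ is \emph{antisymmetric} if $z(\bar x)=-z(x)$. Note that
\begin{equation}\label{dist}
|\bar x-y|^2=|x-\bar y|^2=|x-y|^2+4(x_1-\lambda)(y_1-\lambda).
\end{equation}

\begin{lemma}[Weak maximum principle]\label{lem:wmp}
Let $D\subset H$ be open and let $b\in L^\infty(D)$ be positive. If $z\in X$ is antisymmetric, $Az+bz\ge0$ in $D$, and $z\ge0$ in $H\setminus D$, then $z\ge0$ a.e.\ in $H$.
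\end{lemma}

\begin{proof}
The function $\varphi=z^-\chi_H$ vanishes outside $D$. It lies in $X$, since it equals $z^-\chi_{H\cap B}$ for a large ball $B$. Reflecting $\R^N\setminus H$ onto $H$, we get
\begin{align*}
2\A(z,\varphi)=\iint_{H\times H}\Big[&(z(x)-z(y))(\varphi(x)-\varphi(y))\,a(x-y)\\
&+(z(x)+z(y))(\varphi(x)+\varphi(y))\,a(x-\bar y)\Big]\,dx\,dy.
\end{align*}
The first product is nonpositive, and $a(x-y)\ge a(x-\bar y)$ by \eqref{dist}. So the integrand is at most $2\big(z(x)\varphi(x)+z(y)\varphi(y)\big)a(x-\bar y)\le0$. Therefore $0\le\A(z,\varphi)+\int_D bz\varphi\le-\int_D b\varphi^2$, and $\varphi=0$ a.e.
\end{proof}

With $\alpha$ and $\beta$ from \eqref{ab}, define
\[
\Phi(\lambda):=\int_{H_\lambda}(y_1-\lambda)\big(\alpha\,w_\lambda^+(y)-\beta\,w_\lambda^-(y)\big)\,dy.
\]
Then
\begin{equation}\label{cont}
\Phi\text{ is continuous on $\R$, and }\Phi(\lambda)>0\text{ for all large }\lambda.
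\end{equation}
Indeed, $u$ has bounded support and translations are continuous in $L^1$. Moreover, if $\Sigma_\lambda$ is empty, then $\Phi(\lambda)=\alpha\int_\Omega(\lambda-y_1)u(y)\,dy>0$.

\begin{lemma}[The basic inequality]\label{lem:key}
Let $\lambda\in\R$ and $D_\lambda=\{x\in\Sigma_\lambda: x^\lambda\in\Omega\}$. There is a measurable function $b$, with $0<b<2m$, such that
\begin{equation}\label{key}
Aw_\lambda+bw_\lambda\ge\Phi(\lambda)\,(x_1-\lambda)\qquad\text{in }D_\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Write $f(u(\bar x))-f(u(x))=V(x)w(x)$ with $|V|\le\ell$, and put $b=m-V$. The kernels are radial, so both $u$ and its reflection solve the equation in $D_\lambda$. Subtracting and using \eqref{split}, we obtain $Aw+bw=J*w$ in $D_\lambda$. By antisymmetry,
\[
(J*w)(x)=\int_H\big[F(|x-y|^2)-F(|x-\bar y|^2)\big]\,w(y)\,dy.
\]
Let $x\in D_\lambda$, and let $y\in H$ with $w(y)\ne0$. Then $\Omega$ contains $x$, $\bar x$ and one of $y,\bar y$, so $|x-y|\le|x-\bar y|=|\bar x-y|\le\diam\Omega$. By the mean value theorem, \eqref{ab} and \eqref{dist}, the bracket lies between $\alpha(x_1-\lambda)(y_1-\lambda)$ and $\beta(x_1-\lambda)(y_1-\lambda)$. Hence $(J*w)(x)\ge\Phi(\lambda)(x_1-\lambda)$.
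\end{proof}

We call $\lambda$ \emph{admissible} if $x^\lambda\in\Omega$ for every $x\in\Sigma_\lambda$, that is, if $D_\lambda=\Sigma_\lambda$.

\begin{proposition}[Moment criterion]\label{prop}
Let $\lambda$ be admissible.
\begin{itemize}
\item[(i)] If $\Phi(\lambda)\ge0$, then $w_\lambda\ge0$ in $H_\lambda$.
\item[(ii)] If $\Phi(\lambda)=0$, then $w_\lambda=0$ a.e.\ in $\R^N$.
\item[(iii)] If $\Phi(\lambda)>0$, then $w_\lambda>0$ in $\Sigma_\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
The function $w$ is continuous in $\Sigma_\lambda$, and $w(x)=u(\bar x)\ge0$ in $H\setminus\Sigma_\lambda$. So (i) follows from \eqref{key} and Lemma~\ref{lem:wmp}. If $\Phi(\lambda)=0$, then (i) gives $w\ge0$ in $H$ and $\int_H(y_1-\lambda)w(y)\,dy=0$. This proves (ii).

For (iii), given $p\in\Sigma_\lambda$, take an antisymmetric $\zeta\in C_c^\infty(\R^N)$ with $\zeta(p)=1$ and $\zeta=0$ in $H\setminus\Sigma_\lambda$. Then $A\zeta$ is antisymmetric and $|\nabla A\zeta|\le\|D^2\zeta\|_\infty\int|h|\,a(h)\,dh<\infty$. Thus $\zeta$ and $A\zeta$ are Lipschitz and vanish on $T_\lambda$, so $A\zeta+b\zeta\le C(x_1-\lambda)$ in $H$ for some $C>0$. By \eqref{fub} and \eqref{key}, Lemma~\ref{lem:wmp} applies in $\Sigma_\lambda$ to $w-t\zeta$ with $t=\Phi(\lambda)/C$. It gives $w(p)\ge t>0$.
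\end{proof}

\subsection{A local version of the criterion}\label{sec:local}

For Theorem~\ref{thm:par} we need a form of (iii) for planes that may not be admissible. The point is that the constant below does not depend on the distance from $p$ to the plane.

\begin{lemma}[Local moment criterion]\label{lem:loc}
There is $C_0>0$, depending only on $N$, $\eps$ and $\diam\Omega$, with the following property. Let $\lambda\in\R$ and $p\in H_\lambda$ satisfy $B_\eps(p)\cup B_\eps(p^\lambda)\subset\Omega$. If
\[
\Phi(\lambda)>C_0\sup_{H_\lambda\cap B_{2\eps}(p)}w_\lambda^-,
\]
then $w_\lambda(p)>0$.
\end{lemma}

\begin{proof}
After a translation, $\lambda=0$ and $p=\delta e_1$ with $0<\delta<\diam\Omega$. The antisymmetric function that equals $|x-p|^2$ in $H$ is
\[
\psi(x)=\sgn(x_1)\,(|x|^2+\delta^2)-2\delta x_1 .
\]
For $x\in H$ we have
\[
\psi(x+h)-\psi(x)\le\sgn(x_1+h_1)\big(2x_1h_1+2x'\cdot h'+|h|^2\big)-2\delta h_1 .
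\]
Integrate against $a(h)\,dh$. By oddness, the terms with $x'\cdot h'$ and $\delta h_1$ give zero, and so does the term with $|h|^2$ over the region $|h_1|>x_1$. Hence
\[
-A\psi(x)\le2x_1\int|h_1|\,a(h)\,dh+\int_{\{|h_1|<x_1\}}|h|^2a(h)\,dh\le C_1x_1\qquad\text{in }H,
\]
with $C_1=C_1(N)$. For the last step, note that $|h|^2a(h)\le c_N|h|^{2-N}\chi_{B_1}(h)$. This is bounded if $N=1$. If $N\ge2$, it is at most $c_N|h'|^{2-N}\chi_{\{|h'|<1\}}$, which is integrable over $\R^{N-1}$.

Let $M=\diam\Omega+2$ and $\zeta=x_1/M-2\psi/\eps^2$. Then $\zeta(p)>0$, and $\zeta\le-1$ in $H\cap (B_{2\eps}(p)\setminus B_\eps(p))$. Since $Ax_1=0$, $0<b<2m$ and $\psi\ge0$ in $H$,
\begin{equation}\label{bar}
A\zeta+b\zeta\le C_0x_1\quad\text{in }H,\qquad C_0:=2C_1/\eps^2+2m/M.
\end{equation}

Now set
\[
t=\Phi(\lambda)/C_0,\quad D=H\cap B_\eps(p),\quad U=B_{2\eps}(p)\cup B_{2\eps}(\bar p),\quad z=(w-t\zeta)\chi_U .
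\]
On the convex set $U\cap H=B_{2\eps}(p)\cap H$, and on its reflection, $\zeta$ is a polynomial. So $z$ is an antisymmetric element of $X$, and \eqref{fub} holds for $\zeta\chi_U$. Since $a$ vanishes outside $B_\eps$, the factor $\chi_U$ does not affect $\A(\,\cdot\,,\varphi)$ when $\varphi$ vanishes outside $D$. As $D\subset D_\lambda$, \eqref{key} and \eqref{bar} give $Az+bz\ge0$ in $D$. By hypothesis $w\ge-t$ in $U\cap H$, so $z\ge0$ in $H\setminus D$. Lemma~\ref{lem:wmp} and continuity at $p$ yield $w(p)\ge t\zeta(p)>0$.
\end{proof}

\section{Symmetry of solutions in symmetric sets}\label{sec:gnn}

\begin{proof}[Proof of Theorem~\ref{thm:gnn}]
By the assumptions on $\Omega$, every $\lambda\ge0$ is admissible. Suppose that $\Phi(\lambda)=0$ for some $\lambda>0$. By Proposition~\ref{prop}(ii), the set $\Omega=\{u>0\}$ is then symmetric about $T_\lambda$ up to a null set. This is impossible, because its barycenter lies on $T_0$. By \eqref{cont} and the intermediate value theorem, $\Phi>0$ on $(0,\infty)$, and hence $\Phi(0)\ge0$.

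Proposition~\ref{prop}(i) with $\lambda=0$ gives $u(-x_1,x')\ge u(x_1,x')$ for $x_1>0$. The same argument for the solution $u(-x_1,x')$ gives the opposite inequality, so $u$ is even in $x_1$. If $0\le s<t$ and $(t,x')\in\Omega$, then Proposition~\ref{prop}(iii) with $\lambda=(s+t)/2$ gives $u(s,x')>u(t,x')$.
\end{proof}

\section{The parallel surface problem}\label{sec:par}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
Note that $B_R(p)\subset\Omega$ for every $p\in\overline G$. In Section~\ref{sec:pre} we may take $\eps<R/3$. Let $\omega$ be the modulus of continuity of $u$ on the compact set $\overline G+\overline{B_{3\eps}}\subset\Omega$. Choose the origin so that $\int x\,u(x)\,dx=0$. Then $w_\lambda=0$ a.e.\ is possible only for $\lambda=0$.

Consider the heights of the midpoints of the chords of $\partial G$ parallel to $e_1$:
\[
S=\{\lambda\in\R:\ p^\lambda\in\partial G\text{ for some }p\in\partial G\cap H_\lambda\}.
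\]
This set is nonempty and bounded. Let $\lambda_\star=\sup S$.

\medskip\noindent\textbf{Step 1.} \emph{Every $\lambda\ge\lambda_\star$ is admissible.}
Let $y\in G\cap H_\lambda$, and let $(s,t)\times\{y'\}$ be the maximal open segment in $G$ that is parallel to $e_1$ and contains $y$. Then $(s+t)/2\in S$, so $s<s+t-y_1\le2\lambda-y_1<y_1$. Hence $y^\lambda\in G$.

Now let $x\in\Sigma_\lambda$ and pick $y\in G$ with $|x-y|<R$. If $y\in H_\lambda$, then $y^\lambda\in G$ and $|x^\lambda-y^\lambda|<R$. Otherwise $|x^\lambda-y|\le|x-y|<R$ by \eqref{dist}. In both cases $x^\lambda\in\Omega$.

\medskip\noindent\textbf{Step 2.} \emph{We have $\Phi(\lambda_\star)\le0$.}
Suppose not. Then $w_{\lambda_\star}\ge0$ in $H_{\lambda_\star}$ by Proposition~\ref{prop}(i). Take $\lambda\in S$ with $\tau:=\lambda_\star-\lambda<\eps$, and a point $p$ as in the definition of $S$. If $x\in H_\lambda\cap B_{2\eps}(p)$, then $x+\tau e_1\in H_{\lambda_\star}$, and so
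\[
0\le w_{\lambda_\star}(x+\tau e_1)=u(x^\lambda+\tau e_1)-u(x+\tau e_1)\le w_\lambda(x)+2\omega(\tau).
\]
Since $u$ is constant on $\partial G$, we have $w_\lambda(p)=0$. Lemma~\ref{lem:loc} therefore forces $\Phi(\lambda)\le2C_0\,\omega(\tau)$. Along a sequence in $S$ converging to $\lambda_\star$ this gives $\Phi(\lambda_\star)\le0$, a contradiction.

\medskip\noindent\textbf{Step 3.} \emph{Conclusion.}
By Step 2 and \eqref{cont}, $\Phi$ has a zero in $[\lambda_\star,\infty)$. By Step 1 and Proposition~\ref{prop}(ii), the only possible zero there is $\lambda=0$. So every $\lambda\ge0$ is admissible, $\Phi(0)=0$, and $\Phi>0$ on $(0,\infty)$. Proposition~\ref{prop} and the continuity of $u$ in $\Omega$ give
\begin{equation}\label{end}
w_0=0\ \text{ in }\Sigma_0,\qquad w_\lambda>0\ \text{ in }\Sigma_\lambda\ \text{ for every }\lambda>0.
\end{equation}
The hypotheses are invariant under orthogonal maps, so \eqref{end} holds with any unit vector $e$ in place of $e_1$.

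Let $x\ne y$ be points of $\Omega$ with $|y|\le|x|$, and take
\[
e=\frac{x-y}{|x-y|},\qquad \lambda=\frac{|x|^2-|y|^2}{2|x-y|}\ge0.
\]
Then $x\in\Sigma_\lambda$ and $y=x^\lambda$. By \eqref{end}, $u(y)=u(x)$ if $|y|=|x|$, and $u(y)>u(x)$ if $|y|<|x|$. Thus $u$ is a strictly decreasing function of $|x|$ in $\Omega$, and $\partial G$ is contained in a sphere $\partial B_r$. Each component of $\R^N\setminus\partial B_r$ then lies in $G$ or is disjoint from it. As $G$ is nonempty, open and bounded, $G=B_r$, and so $\Omega=B_{r+R}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} E.~Akbayir, \emph{Exterior overdetermination for nonlocal Dirichlet problems on rough sets}, arXiv:2612.05513.

\bibitem{BN} H.~Berestycki and L.~Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

\bibitem{BMS} L.~Brasco, R.~Magnanini and P.~Salani, \emph{The location of the hot spot in a grounded convex conductor}, Indiana Univ. Math. J. \textbf{60} (2011), 633--659.

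\bibitem{CRS} L.~Caffarelli, X.~Ros-Oton and J.~Serra, \emph{Obstacle problems for integro-differential operators: regularity of solutions and free boundaries}, Invent. Math. \textbf{208} (2017), 1155--1211.

\bibitem{CW} H.~Chen and T.~Weth, \emph{The Dirichlet problem for the logarithmic Laplacian}, Comm. Partial Differential Equations \textbf{44} (2019), 1100--1139.

\bibitem{CLL} W.~Chen, C.~Li and Y.~Li, \emph{A direct method of moving planes for the fractional Laplacian}, Adv. Math. \textbf{308} (2017), 404--437.

\bibitem{CLO} W.~Chen, C.~Li and B.~Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. \textbf{59} (2006), 330--343.

\bibitem{CDPPV} G.~Ciraolo, S.~Dipierro, G.~Poggesi, L.~Pollastro and E.~Valdinoci, \emph{Symmetry and quantitative stability for the parallel surface fractional torsion problem}, Trans. Amer. Math. Soc. \textbf{376} (2023), 3515--3540.

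\bibitem{CMS} G.~Ciraolo, R.~Magnanini and S.~Sakaguchi, \emph{Solutions of elliptic equations with a level surface parallel to the boundary: stability of the radial configuration}, J. Anal. Math. \textbf{128} (2016), 337--353.

\bibitem{DPTV} S.~Dipierro, G.~Poggesi, J.~Thompson and E.~Valdinoci, \emph{The role of antisymmetric functions in nonlocal equations}, Trans. Amer. Math. Soc. \textbf{377} (2024), 1671--1692.

\bibitem{DTV} S.~Dipierro, J.~Thompson and E.~Valdinoci, \emph{On the Harnack inequality for antisymmetric $s$-harmonic functions}, J. Funct. Anal. \textbf{285} (2023), 109917.

\bibitem{FJ} M.~M.~Fall and S.~Jarohs, \emph{Overdetermined problems with fractional Laplacian}, ESAIM Control Optim. Calc. Var. \textbf{21} (2015), 924--938.

\bibitem{GNN} B.~Gidas, W.-M.~Ni and L.~Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. \textbf{68} (1979), 209--243.

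\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HLS} V.~Hern\'andez-Santamar\'ia, L.~F.~L\'opez R\'ios and A.~Salda\~na, \emph{Optimal boundary regularity and a Hopf-type lemma for Dirichlet problems involving the logarithmic Laplacian}, Discrete Contin. Dyn. Syst. \textbf{45} (2025), 1--36.

\bibitem{JW} S.~Jarohs and T.~Weth, \emph{Symmetry via antisymmetric maximum principles in nonlocal problems of variable order}, Ann. Mat. Pura Appl. \textbf{195} (2016), 273--291.

\bibitem{PS} L.~Pollastro and N.~Soave, \emph{Antisymmetric maximum principles and Hopf's lemmas for the Logarithmic Laplacian, with applications to symmetry results}, arXiv:2407.11718.

\bibitem{Se} J.~Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. \textbf{43} (1971), 304--318.

\bibitem{Sh} H.~Shahgholian, \emph{Diversifications of Serrin's and related symmetry problems}, Complex Var. Elliptic Equ. \textbf{57} (2012), 653--665.

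\bibitem{SV} N.~Soave and E.~Valdinoci, \emph{Overdetermined problems for the fractional Laplacian in exterior and annular sets}, J. Anal. Math. \textbf{137} (2019), 101--134.

\bibitem{WCW} Y.~Wang, H.~Chen and W.~Wang, \emph{Existence and symmetry of solutions to elliptic equations involving the fractional-logarithmic Laplacian}, arXiv:2612.44410.

\bibitem{ZKR} R.~Zhang, V.~Kumar and M.~Ruzhansky, \emph{Symmetry of positive solutions for Lane--Emden systems involving the Logarithmic Laplacian}, arXiv:2210.09110.

\bibitem{ZN} L.~Zhang and X.~Nie, \emph{A direct method of moving planes for the Logarithmic Laplacian}, Appl. Math. Lett. \textbf{118} (2021), 107141.

\end{thebibliography}

\end{document}
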